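\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\eps{\varepsilon}
\def\bu{{\mathbf u}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Arbitrary limits of a one dimensional Cahn-Hilliard equation with ill prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For well prepared data, the one dimensional Cahn-Hilliard equation with constant or linear mobility is known to converge, as the capillarity $\eps$ vanishes, to the gradient flow of the convexified energy. We prove that without this hypothesis there is no limit equation. Near a nondegenerate constant in the spinodal region, \emph{every} smooth path with constant mass is a limit of classical solutions with bounded energy. Under a sign condition on the potential, the initial data can even be chosen to converge uniformly. We construct solutions whose wrinkles disappear one by one at prescribed places and times, and we show that they follow a modulation system with an arbitrary sink.
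\end{abstract}

\section{Introduction}
Let $W$ be a smooth potential which is not convex, and let $M$ be a mobility. We study the limit $\eps\to0^+$ of
\begin{equation}\label{eq:CH}
\partial_T\nu=\big(M(\nu)(W'(\nu)-\eps^2\nu_{XX})_X\big)_X,\qquad X\in\T=\R/\mathbb Z .
\end{equation}
Lower case letters are kept for the microscopic variables. The main examples are $M\equiv1$ and $M(\nu)=\nu$, for which \eqref{eq:CH} is the gradient flow of
$$E^\eps[\nu]=\int_\T\frac{\eps^2}{2}\nu_X^2+W(\nu)\,dX$$
in $H^{-1}$ and in the Wasserstein metric, respectively.

For $\eps=0$ the equation is backward parabolic in the spinodal region $\{W''<0\}$, and one hopes that the fourth order term selects an evolution. It does so when the data are well prepared, that is, when $\nu^\eps(0)\rightharpoonup\rho_0$ and $E^\eps[\nu^\eps(0)]\to\int W^{**}(\rho_0)$, where $W^{**}$ is the convex envelope. The limit is then the gradient flow of $\int W^{**}$. This was proved by Bellettini, Bertini, Mariani and Novaga \cite{BBMN} for $M\equiv1$ and by Delgadino \cite{D} for $M(\nu)=\nu$, both by the method of \cite{SS}. The hypothesis is restrictive: it fails for all data converging uniformly to a profile that meets the spinodal region. Simulations \cite{BFG} show that such data develop oscillations of wavelength $\eps$, called wrinkles. Dependence of the limit on the approximating data is anticipated in \cite{BBMN}, and \cite{D} leaves open the question of how the wrinkles act on the limiting dynamics.

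Our main result (Theorem~\ref{thm:main}) is that they can act in any way whatsoever. The set of limits of \eqref{eq:CH} contains a whole $C^3$ ball of paths $\rho(X,T)$, subject only to conservation of mass. A profile in this ball may stay frozen, follow the forward heat equation, travel, or oscillate in time. Under a sign condition this remains true when $\nu^\eps(0)\to\rho(0)$ uniformly, so that the data carry no wrinkles in the limit. All our solutions are smooth and stay where $M>0$.

The closest result we know is due to Caselli, Freguglia and Picenni \cite{CFP} and concerns De Giorgi's fourth order regularization \cite{DG} of the Perona-Malik equation. They find a datum for which two approximations in $C^\infty$ lead to two different limits. Our data converge in a weaker topology, but we treat an open set of data and obtain every nearby path. The flexibility results of H\"ollig \cite{H} and Zhang \cite{Z} concern weak solutions of the equation with $\eps=0$, and do not show that these are limits of the regularization. Measure valued limits were studied by Slemrod \cite{S}.

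The main auxiliary result (Theorem~\ref{thm:mod}) describes the mechanism. Wrinkles can survive for times of order one. Their mean and wave number then solve a $2\times2$ system, and the rate at which wrinkles are destroyed enters this system as a free nonnegative function.

We use several ideas from other contexts. Formal modulation equations of this kind go back to Whitham \cite{W} and Cross and Newell \cite{CN}; see \cite{PM} for their link with coarsening. The loss of a wrinkle is a phase slip, as in \cite{EGW}. Prescribing the times of such losses recalls the work of Brunovsk\'y and Fiedler \cite{BF} on second order equations, which rests on a Sturm property that \eqref{eq:CH} lacks. We prescribe the zeros of a complex amplitude through a scalar equation for its logarithm, as Taubes \cite{T} did for vortices. The point here is to obtain exact solutions with about $1/\eps$ phase slips, on time intervals over which errors can grow by a factor $e^{c/\eps^2}$.

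Section~\ref{sec:not} contains the assumptions and the modulation system, and Section~\ref{sec:res} the statements. Section~\ref{sec:pre} sets up the construction, Section~\ref{sec:apriori} proves the key estimate and Section~\ref{sec:ex} produces the solutions. Sections~\ref{sec:mod} and \ref{sec:main} prove the two theorems. The appendices treat the initial layer in which the wrinkles form.

\subsection{Motivation}
Put $L=1/\eps$, $x=LX$, $t=L^2T$, and suppose that $M(m)=1$ and $W''(m)=-1$. A perturbation $e^{i\xi x}$ of the constant $m$ grows at the rate $\xi^2-\xi^4$, which is close to $-2(\xi-1)$ near $\xi=1$. The amplitude $z$ of a small, nearly stationary wave should therefore satisfy
\begin{equation}\label{eq:CR}
z_t=2i\,(z_x-iKz),
\end{equation}
where $K$ is the wave number of the stationary wave with amplitude $|z|$. This is a Cauchy-Riemann equation in space-time. Its zeros can be placed at will, and each of them removes one wrinkle. Placing zeros changes the local wave number, hence the amplitude, hence the chemical potential, whose gradient moves the mass.

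\section{Notation and Assumptions}\label{sec:not}
\subsection{Assumptions on $W$ and $M$}
We fix $m\in\R$. The functions $W$ and $M$ are smooth near $m$, and at $m$ they satisfy:
\begin{itemize}
\item (H1) $M>0$ and $W''<0$.
\item (H2) $3W''W''''+(W''')^2\ne0$. We call $m$ \emph{supercritical} if this number is negative.
\item (H3) $MW'''\ne2M'W''$.
\end{itemize}
\begin{remark}
For $M\equiv1$ and $W=\frac14(1-\nu^2)^2$ the assumptions hold if $0<m^2<\frac13$ and $m^2\ne\frac15$, and such an $m$ is supercritical if $m^2<\frac15$. For $M=\nu$ and $W=\frac14\nu^2(\nu-2)^2$, which fits the setting of \cite{D}, they hold at $m=1$, which is supercritical. For the aggregation model $M=\nu$, $W=\frac16\nu^3-\frac12\nu^2$ of \cite{D}, they hold in the whole spinodal interval $0<m<1$, with the opposite sign in (H2).
\end{remark}
Multiplying $W$, $M$, $\eps$ and $T$ by constants, we assume $M(m)=1$ and $W''(m)=-1$. Only values near $m$ will matter, so we extend $W$ and $M>0$ smoothly to $\R$. On $\T_L=\R/L\mathbb Z$ we write $\nu(X,T)=u(x,t)=m+w_x(x,t)$, with $w$ periodic. It is enough to solve
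\begin{equation}\label{eq:F}
F(w):=w_t-M(u)\big(W'(u)-u_{xx}\big)_x=0 .
\end{equation}
The linear part of $F$ is $\mathcal P=\partial_t+\partial_x^2+\partial_x^4$.

\subsection{Periodic waves and the modulation system}
\begin{lemma}\label{lem:waves}
There are smooth real functions $V(z,b)$ and $K(|z|^2,b)$, for small $(z,b)\in\mathbb C\times\R$, such that $w=bx+V(ze^{iKx},b)$ makes $W'(u)-u_{xx}$ constant. Moreover $V=\re z+O(|z|^2+|z||b|)$ and
$$K=1+\beta b-g|z|^2+O(b^2+|z|^4),\qquad \beta=-\frac{W'''(m)}2,\quad g=\frac{3W''''(m)-W'''(m)^2}{48}.$$
\end{lemma}
\begin{proof}
Look for $w=bx+v(kx)$, where $v(\theta)$ is $2\pi$-periodic, with mean zero and first harmonic $\re(ze^{i\theta})$. The implicit function theorem determines the higher harmonics. By rotation and reflection symmetry, the remaining equation is $z$ times a smooth real function of $(|z|^2,b,k)$. If the first harmonic of $u$ is $\alpha\cos\theta$, the second is $-\frac1{12}W'''\alpha^2\cos2\theta$ to leading order. The equation thus reads
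$$k^2+W''(m+b)+\Big(\frac{W''''}8-\frac{(W''')^2}{24}\Big)\alpha^2+\dots=0,$$
and we solve it for $k$. Rotation symmetry gives $v(\theta)=V(ze^{i\theta},b)$.
\end{proof}
We extend $V$ and $K$ smoothly to all arguments. By (H2) we have $g\ne0$, and $g>0$ exactly in the supercritical case. Small waves can therefore be labeled by $\bu=(\rho,k)=(m+b,K)$. Their profiles are $U(\theta;\bu)=\rho+k\,\partial_\theta V(|z|e^{i\theta},b)$. Brackets $\av\cdot$ denote the average over a period. For $z\ne0$ we set
$$\mathcal E(\bu)=\av{W(U)+\tfrac12k^2U_\theta^2},\qquad
\mathbf v=\Big(1,\frac{U-\rho}k\Big),\qquad
\mathsf G(\bu)=\Big\langle\frac{\mathbf v\otimes\mathbf v}{M(U)}\Big\rangle .$$
The matrix $\mathsf G$ is positive definite. The \emph{modulation system with sink} $s$ is
\begin{equation}\label{eq:mod}
\partial_T\bu=\big(B(\bu)\bu_X\big)_X-(0,s),\qquad B=\mathsf G^{-1}D^2\mathcal E .
\end{equation}
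The chemical potential and the pressure are
$$\mu=W'(u)-u_{xx},\qquad P=u\mu-W(u)+\tfrac12u_x^2,$$
and they satisfy $P_x=u\mu_x$. On a wave they take constant values $\bar\mu(\bu)$ and $\bar P(\bu)$. Differentiating $\mathcal E$ gives $\mathcal E_\rho=\bar\mu$ and $\mathcal E_k=k\av{U_\theta^2}$. Averaging $P$ gives $\bar P=\rho\mathcal E_\rho+k\mathcal E_k-\mathcal E$. Hence
\begin{equation}\label{eq:gibbs}
d\bar\mu=d\mathcal E_\rho,\qquad d\bar P-\rho\,d\bar\mu=k\,d\mathcal E_k .
\end{equation}

\begin{lemma}\label{lem:B}
Let $\bu_\delta=(m,k_\delta)$, where $k_\delta=K(\delta^2,0)$ and $\delta>0$ is small. Then $B(\bu_\delta)$ is diagonalizable, with real nonzero eigenvalues, which are negative if $g>0$. Under (H3), $B_{12}(\bu_\delta)\ne0$.
\end{lemma}
\begin{proof}
Both $(\mathcal E_\rho,\mathcal E_k)$ and $(\rho,k)$ are smooth in $(b,|z|^2)$. To first order, $\mathcal E_\rho=W'(m)-b+\frac14W'''|z|^2$ and $\mathcal E_k=\frac12|z|^2$. As $\delta\to0$ we get
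$$\mathcal E_{\rho k}\to-\frac{W'''}{4g},\qquad \mathcal E_{kk}\to-\frac1{2g},\qquad\det D^2\mathcal E\to\frac1{2g}.$$
Since $B$ is similar to $\mathsf G^{-1/2}D^2\mathcal E\,\mathsf G^{-1/2}$, the first claim follows. Next, $\mathsf G_{11}\to1$, $\delta^{-2}\mathsf G_{12}\to-M'/2$ and $\delta^{-2}\mathsf G_{22}\to1/2$. So the first row of $\mathsf G^{-1}$ tends to $(1,M')$, and $B_{12}\to-(W'''+2M')/(4g)$.
\end{proof}

\section{Statement of the Result}\label{sec:res}
\begin{theorem}\label{thm:main}
Assume (H1)-(H3), and let $T_0>0$. There is $c>0$ with the following property. Let $\rho\in C^3(\T\times[0,T_0])$ be any function such that
$$\int_\T\rho(X,T)\,dX=m\quad\mbox{for all }T,\qquad\|\rho-m\|_{C^3}\le c .$$
Then, for all small $\eps>0$, there are smooth solutions $\nu^\eps$ of \eqref{eq:CH}, with mass $m$, with $M(\nu^\eps)\ge M(m)/2$ and with uniformly bounded energy, such that
$$\lim_{\eps\to0^+}\nu^\eps=\rho\quad\mbox{in }C^0([0,T_0];H^{-1}(\T)).$$
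\begin{itemize}
\item[(a)] The solutions can be chosen to exist for all $T\in\R$.
\item[(b)] If $m$ is supercritical, they can instead be chosen so that
\begin{equation}\label{eq:strong}
\|\nu^\eps(0)-\rho(0)\|_\infty+\eps\|\nu^\eps_X(0)\|_\infty\to0 .
\end{equation}
\end{itemize}
\end{theorem}
For probability densities the convergence also holds in the Wasserstein metric, uniformly in time. In case (b), $E^\eps[\nu^\eps(0)]\to\int W(\rho(0))$. So the initial profile, energy and Young measure together do not restrict the later evolution within this ball.

We deduce Theorem~\ref{thm:main} from the next result, using $s$ as a control.

\begin{theorem}\label{thm:mod}
Assume (H1) and (H2), and let $T_1\ge1$. Let $\mathcal I=\R$ (case (a)), or let $m$ be supercritical and $\mathcal I=[0,\infty)$ (case (b)). The following holds for every small $\delta>0$ and every $\eta>0$ small enough in terms of $\delta$.

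Let $s$ be continuous on $\T\times\mathcal I$, with $0\le s\le\eta$ and $s=0$ for $|T|\ge T_1$. Let $\Sigma(T)$ be its integral up to time $T$. Let $\bu=(\rho,k)\in C^1(\T\times\mathcal I)$ solve \eqref{eq:mod} in distributions, with
$$|\bu-\bu_\delta|+|\bu_X|\le\eta^{1/2},\qquad\int_\T\bu\,dX=\bu_\delta-(0,\Sigma(T)).$$
Then there are smooth solutions $\nu^\eps$ of \eqref{eq:CH}, with mass $m$, bounded energy and $|\nu^\eps-m|\le C\delta$, such that $\nu^\eps\to\rho$ in $C^0_{loc}(\mathcal I;H^{-1})$ and
$$\Phi(\nu^\eps)\rightharpoonup\av{\Phi(U(\cdot\,;\bu))}\quad\mbox{for every continuous }\Phi.$$
In case (a) they exist for all times. In case (b) they exist on $[0,1/\eps]$ and satisfy \eqref{eq:strong}.
\end{theorem}
\begin{remark}
Our initial data depend on $\eps$ and are finely tuned. We make no claim about typical data, or about a datum that does not depend on $\eps$.
\end{remark}

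\section{Preliminary to the proof of Theorem~\ref{thm:mod}}\label{sec:pre}
We choose, in this order, $\Lambda$ large, $\delta$ small, $\eta$ small and $L$ large. We write $o(1)$ for a quantity that can be made as small as we wish by these choices, once $\Lambda$ is fixed. Constants $C$ and $c$ depend only on $W$, $M$ and $T_1$, while $C_\delta$ may also depend on $\Lambda$ and $\delta$. We fix a smooth $\chi_0$ with $1_{[-1,1]}\le\chi_0\le1_{[-2,2]}$.

We solve \eqref{eq:F} on the time interval $I=[-T'L^2,T'L^2]$ in case (a), and on $I=[0,T'L^2]$ in case (b), where $T'\ge L$ is arbitrary. The phase slips are any points $(x_j,t_j)\in\T_L\times I$ such that
\begin{equation}\label{eq:adm}
L/\eta\le|t_j|\le T_1L^2,\qquad|t_i-t_j|\ge L/\eta\quad(i\ne j).
\end{equation}
There are at most $C\eta L$ of them. The constants $C$, $c$ and $C_\delta$ do not depend on these points or on $T'$.

\subsection{The ansatz}
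\begin{lemma}\label{lem:ansatz}
Let $y$ and $h$ be real and $z$ complex, and put $b=y_x$ and $\zeta=z_x-iK(|z|^2,b)z$. Suppose that $z$, $b$, their first four $x$-derivatives, and $h_x$ are $O(\delta)$. Then
$$F\big(y+V(z,b)+h\big)=\mathcal P(y+h)+\re\big(z_t+\partial_x^2(\partial_x+i)\zeta\big)+\mathcal R,$$
$$|\mathcal R|\le C\delta\Big(|z_t|+|b_t|+\sum_{l=0}^3\big(|\partial_x^l\zeta|+|\partial_x^lb_x|+|\partial_x^lh_x|\big)\Big).$$
\end{lemma}
\begin{proof}
First let $h=0$. The time derivative of $V(z,b)$ is $\re z_t+O(\delta)(|z_t|+|b_t|)$. In the spatial part of $F$, substitute $z_x=\zeta+iKz$ repeatedly. The result is a smooth function of $z$, $b$ and $\mathcal J=(\partial_x^l\zeta,\partial_x^lb_x)_{l\le3}$. It vanishes for $\mathcal J=0$, by Lemma~\ref{lem:waves}. Up to $O(\delta|\mathcal J|)$ it therefore equals its linear part, which is $b_x+b_{xxx}+\re\partial_x^2(\partial_x+i)\zeta$. The terms in $h$ are estimated directly from $F=w_t+M(u)(w_{xxxx}-W''(u)w_{xx})$.
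\end{proof}

\subsection{Weighted norms}
Each phase slip dissipates a fixed amount of energy, so the $L^2$ norm of the errors grows with $L$. We use a norm that stays bounded and still controls the slow fields in $L^\infty$. Let $\tau=\eta^{-4/3}L^{2/3}$, so that $\tau^{3/4}=L^{1/2}/\eta$. Our weights are
$$\Big(\frac\tau{\tau+|t-t_0|}\Big)^{3/4}\quad(t_0\in\R),\qquad\mbox{and}\qquad\varpi_0(t)=\Big(\frac\tau{\tau^{1/2}+|t|}\Big)^{3/4}.$$
The last one is needed only in case (b). Taking the supremum over all these weights $\varpi$, we set
$$\|f\|_*^2=\sup_\varpi\iint\varpi|f|^2\,dx\,dt,\qquad\|f\|_{*,n}=\sum_{l\le n}\|\partial_x^lf\|_* .$$
The weights belong uniformly to the class $A_1$. That is, $\varpi*\gamma\le C\|\gamma\|_1\varpi$ whenever $\gamma\ge0$ is a nonincreasing function of $|t|$. Also
\begin{equation}\label{eq:w}
|\varpi'|\le\tau^{-1/2}\varpi,\qquad\int_{t_0}^{t_0+d}\varpi\le C\tau^{3/4}d^{1/4},\qquad\sum_j\varpi(t_j)\le C .
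\end{equation}
Indeed, by \eqref{eq:adm} the sum is at most $2+C(\eta\tau/L)^{3/4}(\eta L)^{1/4}$.

For real $\kappa\ne0$, let $\mathsf R_\kappa$ be the inverse of $\partial_t-\kappa$ with decaying kernel. This kernel is bounded by $e^{-|\kappa t|}$. Let $\mathsf R_0=\int_{-\infty}^t$. By the Cauchy-Schwarz inequality and the $A_1$ property,
\begin{equation}\label{eq:R}
\kappa\mathsf R_\kappa\mbox{ and }\partial_t\mathsf R_\kappa\mbox{ are bounded on }L^2(\varpi\,dt),\mbox{ uniformly in $\kappa$ and $\varpi$.}
\end{equation}
We invert operators with constant coefficients by applying $\mathsf R_\kappa$ to each spatial Fourier mode.

\subsection{The linear part}
Put $\lambda=\delta^{9/10}$, $\vartheta=\delta^{-17/10}$ and
$$\mathcal B=\{f\in L^2(\T_L\times I;\R):\ \|f\|_*\le\delta^{9/5}\},$$
where functions are extended by zero. For $f\in\mathcal B$ we will build $w$ with $F(w)$ close to $f$. Write $f=f_0+\re f_1+f_2$. Here $f_0$ is the part of $f$ with spatial frequencies $|\xi|\le\frac12$, and $f_1$ is twice the part with $|\xi-1|\le\lambda$. With $D_0=\partial_t-2i(\partial_x-i)$, set
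$$y=\mathcal P^{-1}f_0,\qquad b=y_x,\qquad h=\mathcal P^{-1}f_2,$$
$$z_1=\sum_j\chi_0\Big(\frac{t-t_j}\vartheta\Big)D_0^{-1}\big(1_{\{|t-t_j|<2\vartheta\}}f_1\big),\qquad f^\flat=f_1-D_0z_1 .$$
The purpose of $z_1$ is to make $f^\flat$ vanish for $|t-t_j|\le\vartheta$.

\begin{lemma}\label{lem:lin}
For $f\in\mathcal B$,
\begin{gather*}
\|y_t\|_*+\|b_x\|_*+\|b\|_\infty+\|h_t\|_*+\|(\partial_x-i)z_1\|_*+\|f^\flat\|_*\le C\delta^{9/5},\\
\|h\|_{*,4}\le C\delta^{9/10},\qquad\|z_1\|_*\le C\delta^{1/10},\qquad\sup_t\|h(t)\|_{H^2}+\|z_1\|_\infty\le\delta .
\end{gather*}
\end{lemma}
\begin{proof}
On the frequencies of $f_0$ we have $\xi^2-\xi^4\ge\frac34\xi^2$. On those of $f_2$ we have $|\xi^2-\xi^4|\ge c\lambda(1+\xi^4)$. So \eqref{eq:R} gives the weighted bounds for $y$ and $h$, and Cauchy-Schwarz in time gives $\|h(t)\|_{H^2}\le C\lambda^{-1/2}\|f\|_*$.

The kernel of $f\mapsto b$ has $L^2_x$ norm at most $C(1+|t|)^{-3/4}e^{-c|t|/L^2}$. Using the weight centered at the time of evaluation,
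\begin{equation}\label{eq:bsup}
\|b\|_\infty^2\le C\|f\|_*^2\int\frac{1+|t/\tau|^{3/4}}{(1+|t|)^{3/2}}\,e^{-c|t|/L^2}dt\le C(1+\eta)\|f\|_*^2 .
\end{equation}
Finally, $D_0$ acts on each mode as $\partial_t+2(\xi-1)$. Hence, for $|t-t_j|<2\vartheta$, the norm $\|z_1(t)\|_{L^2}$ is at most $2\vartheta^{1/2}$ times the $L^2$ norm of $f_1$ on this strip. The weights are almost constant on each strip. This fact, \eqref{eq:R} and Bernstein's inequality give the remaining bounds, with $\|z_1\|_\infty\le C(\lambda\vartheta)^{1/2}\|f\|_*$.
\end{proof}
Since $y$ and $z_1$ have bounded frequencies, further $x$-derivatives of them only change the constants.

\subsection{The amplitude}
A phase slip has size $\delta^{-2}$. We therefore use the variable
$$\omega=\omega_1+i\omega_2=\delta^2x+2i\delta^2t$$
on a cylinder of circumference $\ell=\delta^2L$. The operators $\partial_1$, $\partial_2$, $\nabla$, $\dv$, $\Delta$ and $D=\partial_2-i\partial_1$ refer to $\omega$, and so do all discs. We write $\nn\cdot=\sqrt2\,\delta^2\|\cdot\|_*$ for the weighted norm taken with the measure $d\omega$. Let $\omega^j$ be the phase slips, and put
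$$r_0=\sum_j\chi_0(2|\omega-\omega^j|)\log|\omega-\omega^j|\le0,\qquad S=2\pi\sum_j\delta_{\omega^j}-\Delta r_0,$$
$$A=\prod_j\big(1-e^{-2\pi i(\omega-\omega^j)/\ell}\big),\qquad a_0=e^{r_0}A/|A| .$$
Then $a_0$ is smooth and $DA=0$. The function $S$ is a sum of translates of a fixed $S_0\in C_c^\infty$ with integral $2\pi$. By \eqref{eq:w}, $\nn{r_0}\le C$. Let $\mathcal L=\Delta+2g\partial_2$.

\begin{lemma}\label{lem:L}
The operators $\nabla\mathcal L^{-1}\dv$ and $\mathcal L^{-1}\partial_2$ have norm at most $C$ for $\nn\cdot$. Moreover $\nn{\nabla\mathcal L^{-1}S}\le C$.
\end{lemma}
\begin{proof}
On the mode $e^{i\xi\omega_1}$ we have $\mathcal L=(\partial_2-\kappa_1)(\partial_2-\kappa_2)$, with real roots $|\kappa_1|\simeq1+|\xi|$ and $|\kappa_2|\simeq\xi^2/(1+|\xi|)$. By definition $\mathcal L^{-1}=\mathsf R_{\kappa_1}\mathsf R_{\kappa_2}$, in the variable $\omega_2$. The first claim follows from \eqref{eq:R}.

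The same formula bounds the $L^2_{\omega_1}$ norm of $\nabla\mathcal L^{-1}S_0$ by $C(1+|\omega_2|)^{-3/4}e^{-c|\omega_2|/\ell^2}$. At each time we separate the two nearest phase slips from the others. The two nearest contribute at most $C\sum_j\varpi(t_j)$ to the squared norm, by the $A_1$ property. By \eqref{eq:adm}, the others have total $L^2_{\omega_1}$ norm at most $C_\delta\eta L^{-1/2}e^{-c|t|/L^2}$. By \eqref{eq:w} they contribute at most $C_\delta\eta^2L^{-1}\tau^{3/4}L^{1/2}=C_\delta\eta$.
\end{proof}

Let $n\in L^\infty$ be real and $p\in L^2_{\omega_2}L^4_{\omega_1}$ complex, both with compact support, and put $\mathbf p=(-\im p,\re p)$. Define
\begin{equation}\label{eq:r}
r^+=\mathcal L^{-1}(S+\partial_2n+\dv\mathbf p),\qquad q=n-2gr^+ .
\end{equation}
Our choice of $\mathsf R_0$ means that
\begin{equation}\label{eq:mean}
\partial_2\av{r^+}=\av{q+\re p}+\int_{-\infty}^{\omega_2}\av S .
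\end{equation}
With $\tilde r=r^++r_0-\log|A|$, consider the equations
$$\partial_1\varphi^+=q+\re p-\partial_2\tilde r,\qquad\partial_2\varphi^+=\im p+\partial_1\tilde r .$$
They are compatible by \eqref{eq:r}. Their solution is periodic by \eqref{eq:mean}, because $A\to1$ as $\omega_2\to-\infty$. We give it mean zero on $Q=\T_L\times\{|t|\le4T'L^2\}$. Then $\psi^+=r^++i\varphi^+$ satisfies
\begin{equation}\label{eq:Da}
D(a_0e^{\psi^+})=(q+p)\,a_0e^{\psi^+}.
\end{equation}
By H\"older's inequality, convolution with $1/\omega$ maps $L^2_{\omega_2}L^4_{\omega_1}$ locally into $C^{1/4}$. So, for fixed $L$ and $T'$ and for $(n,p)$ supported in $Q$, the affine map $(n,p)\mapsto\psi^+$ is bounded into $H^1(Q)\cap C^{1/4}(Q)$.

We now choose $n$ and $p$. Let $k_0\in\frac{2\pi}L\mathbb Z$ be nearest to $k_\delta$, and let $\chi(t)=\chi_0(t/(2T'L^2))$. Fix a smooth decreasing Lipschitz function $N$ with $N(r)=1-e^{2r}$ for $r\le1$. Given $\sigma\in[0,1]$, $f\in\mathcal B$ and $\psi=r+i\varphi\in C(Q)$ with $|r|\le\Lambda$, put
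\begin{gather*}
a=a_0e^\psi,\qquad Z=\delta e^{i(k_0x+\beta y)}a,\qquad K_Z=K(|Z|^2,b),\\
q'=\delta^{-2}(K_Z-\beta b-k_0)-g(1-|a|^2),\\
n=\sigma\chi\,\big(gN(r+r_0)+q'+2gr\big),\qquad p=\frac{\sigma f^\flat}{2\delta^2Z}.
\end{gather*}
We denote the resulting $\psi^+$ by $\mathcal A_\sigma(f,\psi)$.

On the support of $f^\flat$ we have $|Z|\ge e^{-\Lambda}\delta^3\vartheta$, and so $\nn p\le Ce^\Lambda\delta^{1/2}$. Passing from $L^2_{\omega_1}$ to $L^4_{\omega_1}$ in $f^\flat$ costs a factor $C(\lambda/\delta^2)^{1/4}=C\delta^{-11/40}$. Hence
\begin{equation}\label{eq:p}
\nn p=o(1),\qquad\|p\|_{L^2_{\omega_2}L^4_{\omega_1}}=o(1)\mbox{ on each unit interval of $\omega_2$.}
\end{equation}

\section{A priori estimate for the amplitude}\label{sec:apriori}
The equation for $r$ is not a small perturbation of a linear one near the phase slips. We use an energy estimate where $r$ is large, and Lemma~\ref{lem:L} elsewhere. Let $\Psi(r)=\operatorname{sgn}(r)(|r|-c_0)_+$, where $c_0$ is a small constant fixed in Step 2 below.

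\begin{proposition}\label{prop:apriori}
Let $f\in\mathcal B$ and $\psi=\mathcal A_\sigma(f,\psi)$. If $\sigma>0$, assume that $|r|\le\Lambda$ on $Q$ and $\nn{1_Q\Psi(r)}\le\Lambda^3$. Then
$$\|r\|_\infty<\Lambda,\qquad\nn{1_Q\Psi(r)}<\Lambda^3,\qquad\nn{\nabla r}\le C\Lambda^{1/2}.$$
If $\sigma=1$, then also $r+r_0\le1$ for $t\in I$.
\end{proposition}
\begin{proof}
We extend $r$ to the whole cylinder by \eqref{eq:r}. It is bounded, and $\mathcal N=1+\nn{\nabla r}$ is finite. Put
$$\varsigma=\sigma\chi,\quad N_\varsigma(r)=\varsigma N(r)-2(1-\varsigma)r,\quad\tilde q=gN_\varsigma(r)+\varsigma q',\quad\mathbf P=\mathbf p+(0,q-\tilde q).$$
Since $|q-\tilde q|\le C|r_0|$, we have $\nn{\mathbf P}\le C$, and \eqref{eq:r} becomes
\begin{equation}\label{eq:r2}
\Delta r-\partial_2\tilde q=S+\dv\mathbf P .
\end{equation}
Lemma~\ref{lem:waves} gives, with constants depending on $\Lambda$,
$$|q'|\lesssim\delta^2+\delta^{-2}(b^2+L^{-1}),\qquad|\nabla q'|\lesssim(\delta^2+|b|)\big(|\nabla|a|^2|+\delta^{-2}|\nabla b|\big).$$
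Also $\|b\|_\infty+\nn{\nabla b}\le C\delta^{9/5}$ and $\nn{\nabla\chi}^2\le C_\delta/L$. Therefore
\begin{equation}\label{eq:q'}
\|\varsigma q'\|_\infty=o(1),\qquad\nn{\nabla(\varsigma q')}\le o(1)\mathcal N,\qquad\nn{\nabla\tilde q}\le C\mathcal N .
\end{equation}

\textbf{Step 1: the energy estimate.} Let $\sigma>0$, and test \eqref{eq:r2} with $\varpi\chi^2\Psi(r)$. The main nonlinear term is almost a time derivative:
$$\Psi(r)\,\partial_2[N_\varsigma(r)]=\partial_2\int_0^r\Psi N_\varsigma'+O(\Lambda|\partial_2\varsigma||\Psi(r)|),\qquad\Big|\int_0^r\Psi N_\varsigma'\Big|\le C\Psi(r)^2 .$$
We have $|\partial_2(\varpi\chi^2)|\le o(1)\varpi$ and $\nn{1_Q\Psi(r)}\le\Lambda^3$. So all terms in which a derivative falls on $\varpi$, $\chi$ or $\varsigma q'$ are $o(1)\mathcal N$. The term with $S$ is at most $C\Lambda$, by \eqref{eq:w}. The term with $\mathbf P$ is absorbed by Young's inequality. We obtain
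$$\nn{\chi\nabla\Psi(r)}^2\le C\Lambda+o(1)\mathcal N .$$

\textbf{Step 2: the gradient.} Let $\tilde n=\tilde q+2gr=\varsigma\big(g(N(r)+2r)+q'\big)$. Then
$$\nabla r=\nabla\mathcal L^{-1}(S+\dv\mathbf P)+\mathcal L^{-1}\partial_2\nabla\tilde n .$$
Where $|r|\le c_0$ we have $|N'(r)+2|\le Cc_0$, and elsewhere $\nabla r=\nabla\Psi(r)$. Lemma~\ref{lem:L} gives
$$\mathcal N\le C+(Cc_0+o(1))\mathcal N+C\sigma\nn{\chi\nabla\Psi(r)} .$$
We fix $c_0\le\frac12$ with $Cc_0\le\frac14$, and conclude that $\mathcal N\le C\Lambda^{1/2}$.

\textbf{Step 3: the set where $r$ is large.} Write \eqref{eq:r2} as
$$(\partial_2-\partial_1^2)\tilde q=\dv\mathbf H-S,\qquad\nn{\mathbf H}\le C\mathcal N .$$
Let $\tilde q_R$ be a mollification of $\tilde q$ in $\omega$, at a scale $R\ge1$ depending only on $\Lambda$. By \eqref{eq:mean},
$$|\av{\tilde q_R}|\le C\mathcal N\ell^{-1/2}+C_\delta\eta=o(1).$$
The remaining part of $\tilde q_R$ is $\mathcal H*(\dv\mathbf H-S)$, where $\mathcal H$ is the mollified periodic heat kernel without its zero mode. The computation in \eqref{eq:bsup} gives
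$$\int(1+|t/\tau|^{3/4})|\nabla\mathcal H|^2\,d\omega\le C/R+C_\delta\eta .$$
From $|\mathcal H|\le C(R^2+|\omega_2|)^{-1/2}$ and \eqref{eq:adm} we get $|\mathcal H*S|\le C/R+C_\delta\eta$. Hence
$$\|\tilde q_R\|_\infty\le C\mathcal NR^{-1/2}+o(1).$$
On the set $\{|r|\ge c_0\}$ we have $|\tilde q|\ge|g|c_0-o(1)$. If $R$ is a large multiple of $\Lambda$, it follows that $|\tilde q-\tilde q_R|\ge|g|c_0/2$ there. Since $\nn{\tilde q-\tilde q_R}\le CR\mathcal N$, we find
\begin{equation}\label{eq:area}
\nn{1_{\{|r|\ge c_0\}}}\le C\Lambda^{3/2}.
\end{equation}

\textbf{Step 4: the supremum.} By \eqref{eq:area}, $|r|\le c_0$ on at least half of any disc of radius $R'=C\Lambda^{3/2}$. Poincar\'e's inequality on a chain of dyadic discs then bounds the mean of $|r|$ on any unit disc by $C\mathcal N\log R'$. In \eqref{eq:r2}, $\partial_2\tilde q$ is locally bounded by $C\mathcal N$ in $L^2$, and $\mathbf P$ by $C$ in $L^2_{\omega_2}L^4_{\omega_1}$. So the $C^{1/4}$ seminorm of $r$ on unit discs is at most $C\mathcal N$. For $\Lambda$ large this gives
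$$\|r\|_\infty\le C\Lambda^{1/2}\log\Lambda<\Lambda .$$
Then \eqref{eq:area} gives $\nn{\Psi(r)}\le C\Lambda^{5/2}<\Lambda^3$.

\textbf{Step 5: the upper bound.} Let $\sigma=1$ and $\bar r=r+r_0$. Since $\chi=1$ on the support of $r_0$, away from the points $\omega^j$ we have
$$\Delta\bar r-\partial_2\big(gN_\chi(\bar r)+\chi q'\big)=\dv\mathbf p .$$
The function $v=(\bar r-c_0)_+$ vanishes near these points, and $v\le|\Psi(r)|$. We repeat Step 1 with the test function $\varpi\chi^2v$. There is no source $S$ now, so \eqref{eq:p} gives $\nn{\chi\nabla v}=o(1)$. As $v$ vanishes on half of each disc of radius $R'$, its mean is $o(1)$ on unit discs centered at times in $I$. Its H\"older seminorm is bounded in terms of $\Lambda$. Hence $v=o(1)$ there.
\end{proof}

\section{Solutions with prescribed phase slips}\label{sec:ex}
From now on $\Lambda$ is fixed, and $C$ may depend on it. Let $\Pi$ be the spatial Fourier multiplier $\chi_0((\xi-1)/\lambda)$. We set
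\begin{equation}\label{eq:ansatz}
z=\Pi Z+z_1,\qquad w=y+V(z,b)+h .
\end{equation}
We also write $K_z=K(|z|^2,b)$, $\zeta=z_x-iK_zz$ and $\zeta_Z=Z_x-iK_ZZ$. In this section all norms are restricted to $t\in I$.

\begin{proposition}\label{prop:error}
In the situation of Proposition~\ref{prop:apriori} with $\sigma=1$,
$$\|\zeta_Z\|_*+\|\zeta\|_{*,3}+\|z_t\|_*\le C\delta,\qquad\|Z-z\|_*\le C\delta^{1/10},\qquad\|F(w)-f\|_*\le C\delta^{19/10}.$$
\end{proposition}
\begin{proof}
On $I$ we have $\bar r=r+r_0\le1$, so $|Z|\le C\delta$ and $q=\delta^{-2}(K_Z-\beta b-k_0)$. Equation \eqref{eq:Da} turns into a forced version of \eqref{eq:CR}:
\begin{equation}\label{eq:Z}
D_0Z=2(K_Z-1)Z+i\beta y_tZ+f^\flat .
\end{equation}
If $\theta$ is the multivalued phase of $Z$, then \eqref{eq:Da} also gives
\begin{equation}\label{eq:theta}
\theta_x=K_Z+\delta^2(\re p-\partial_2\bar r),\qquad\theta_t=\beta y_t+2\delta^2(\im p+\partial_1\bar r).
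\end{equation}
Hence $|\zeta_Z|\le C\delta^3e^{r_0}(|\nabla\bar r|+|p|)$. Since $e^{r_0}\nabla r_0$ is bounded and supported in the unit discs around the $\omega^j$, we get $\|\zeta_Z\|_*\le C\delta$.

The functions $z$ and $b$ have bounded frequencies, so their $x$-derivatives of any fixed order are $O(\delta)$. Likewise $K_Z-1$, $K_z-1$ and the $x$-derivatives of $K_z$ are $O(\delta^{9/5})$. The identity $\partial_x|Z|^2=2\re(\bar Z\zeta_Z)$ and its analogue for $z$ give
$$\|\partial_xK_Z\|_*\le C\delta^{9/5},\qquad\|\partial_xK_z\|_{*,3}\le C\delta\|\zeta\|_{*,3}+C\delta^{9/5}.$$
The kernel of $\partial_x^l\Pi$ has first absolute moment $O(1/\lambda)$. Thus, for any function $\phi$,
$$\|[\partial_x^l\Pi,\phi]Z\|_*\le C\lambda^{-1}\delta\,\|\phi_x\|_* .$$
Apply $1-\Pi$ to $(\partial_x-i)Z=\zeta_Z+i(K_Z-1)Z$. We obtain
$$\lambda\|(1-\Pi)Z\|_*\le C\delta+C\delta^{9/5}\|(1-\Pi)Z\|_* .$$
With Lemma~\ref{lem:lin}, this yields $\|Z-z\|_*\le C\delta^{1/10}$. Next put
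\begin{align*}
\mathfrak e&=\Pi\big((K_Z-1)Z\big)-(K_z-1)z\\
&=\Pi\big((K_Z-K_z)Z\big)+[\Pi,K_z]Z-(K_z-1)z_1 .
\end{align*}
Estimating these three terms in order,
$$\|\mathfrak e\|_{*,3}\le C\delta^{21/10}+C\delta^{1/10}\big(\delta\|\zeta\|_{*,3}+\delta^{9/5}\big)+C\delta^{19/10}.$$
On the other hand, $\zeta=\Pi\zeta_Z+(\partial_x-i)z_1+i\mathfrak e$, and the first two terms have frequencies $|\xi-1|\le2\lambda$. It follows that
$$\|\zeta\|_{*,3}\le C\delta,\qquad\|\mathfrak e\|_{*,3}+\|(\partial_x-i)\zeta\|_{*,2}\le C\delta^{19/10}.$$
Since $\Pi f^\flat=f^\flat$, equation \eqref{eq:Z} gives
$$z_t-2i\zeta=f_1+i\beta\,\Pi(y_tZ)+2\mathfrak e,$$
which bounds $z_t$. Finally, the polynomial $\partial_x^2(\partial_x+i)+2i$ is divisible by $\partial_x-i$. So Lemma~\ref{lem:ansatz} shows that $F(w)=f_0+f_2+\re f_1+\mathcal R$, up to an error of norm $C\delta^{19/10}$, and that $\|\mathcal R\|_*\le C\delta(\delta+\delta^{9/10})$.
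\end{proof}

\begin{proposition}\label{prop:ex}
There is a pair $(f,\psi)$ as in Proposition~\ref{prop:error} for which $F(w)=0$ on $\T_L\times I$. The function $u=m+w_x$ satisfies $|u-m|\le C\delta$ and $\int u_x^2\,dx\le CL$. Each of its derivatives is uniformly bounded at distance at least $1$ from $\partial I$.
\end{proposition}
\begin{proof}
The set $\mathcal B$ is convex and compact in $H^{-1}(\T_L\times I)$, where it carries the weak $L^2$ topology. Let $\bar f$ denote the point of $\mathcal B$ nearest to $f\in H^{-1}$. For $(f,\psi)\in H^{-1}\times C(Q)$ with $|r|\le\Lambda$, define
$$\mathcal T_\sigma(f,\psi)=\big(\sigma1_I(\bar f-F(w)),\ \psi^+\big),\qquad\psi^+=\mathcal A_\sigma(\bar f,\psi),$$
where $w$ is built from $\bar f$ and $\psi^+$ by \eqref{eq:ansatz}.

For fixed $L$ and $T'$, the function $\psi^+$ stays bounded in $H^1\cap C^{1/4}$, and $w$ stays bounded in $L^2_tH^4_x\cap H^1_tL^2_x$. Suppose that $\bar f$ converges weakly and $(\sigma,\psi)$ uniformly. Then $y$, $b$ and $n$ converge uniformly and $p$ weakly. So $\psi^+$ and $w_x$ converge uniformly, and $F(w)$ converges weakly in $L^2$. Hence $\mathcal T_\sigma$ is a continuous homotopy with relatively compact range. Choose $C_*$ larger than a bound for this range, and let
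$$\mathcal O=\big\{\|f\|_{H^{-1}}+\|\varphi\|_\infty<C_*,\ \ \|r\|_\infty<\Lambda,\ \ \nn{1_Q\Psi(r)}<\Lambda^3\big\}.$$
By Proposition~\ref{prop:apriori}, no fixed point lies on $\partial\mathcal O$, and the constant map $\mathcal T_0$ takes its value in $\mathcal O$. The Leray-Schauder theorem gives a fixed point of $\mathcal T_1$. At this point Proposition~\ref{prop:error} shows that
$$\|f\|_*=\|\bar f-F(w)\|_*\le C\delta^{19/10}\le\delta^{9/5}.$$
Thus $f=\bar f$ and $F(w)=0$.

The first two bounds on $u$ follow from \eqref{eq:ansatz} and Lemma~\ref{lem:lin}. The functions $w_t,w_x,\dots,w_{xxxx}$ are uniformly bounded in $L^2$ on unit squares, so $u$ is uniformly H\"older continuous. Interior Schauder estimates for \eqref{eq:F} give the rest.
\end{proof}

\section{Proof of Theorem~\ref{thm:mod}}\label{sec:mod}
\begin{proof}
Let $T^j$ be the first time at which $\Sigma=2\pi j/L$. These times are at least $2\pi/(\eta L)$ apart. Split the indices into consecutive blocks of about $\sqrt L$ elements. In each block, let the $X^j$ be equally spaced quantiles of the $X$-marginal of $s$ on the corresponding time interval. After at most two points are removed, $(x_j,t_j)=(LX^j,L^2T^j)$ satisfies \eqref{eq:adm}, and
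\begin{equation}\label{eq:emp}
\frac{2\pi}L\sum_j\delta_{(X^j,T^j)}\rightharpoonup s .
\end{equation}
Let $u$ be given by Proposition~\ref{prop:ex} in case (a), and by Appendix~\ref{ap:layer} in case (b). In the latter case $w$ has the form \eqref{eq:ansatz} for $t\ge2\tau^{1/2}=o(L^2)$, with the same estimates. We regard all functions as functions of $(X,T)$, and take limits along subsequences, locally in the interior of $\T\times\mathcal I$.

\textbf{Step 1: compactness.} If $\|G\|_*\le C_\delta$, then on any interval of $T$ with length $d$,
\begin{equation}\label{eq:morrey}
\iint|LG|^2\,dX\,dT\le\frac{C_\delta}L\Big(1+\frac{dL^2}\tau\Big)^{3/4}\longrightarrow C_\delta\,\eta\,d^{3/4}.
\end{equation}
In particular $G\to0$ in $L^2$. This applies to the flux $J=-w_t$, to $y_t$, $b_x$, $\partial_xK_Z$, $\nabla r$, $p$ and $Z-z$, and to $\zeta$ and $h$ with three $x$-derivatives. Moreover $\iint L|\nabla r_0|\,dX\,dT\le C_\delta/L$. By \eqref{eq:theta}, both $L\theta_t$ and $L(\theta_x-K_Z)$ are sums of a sequence bounded in $L^2$ and a sequence tending to zero in $L^1$. Let $\bar J$ and $\Omega$ be the weak limits of $LJ$ and $L\theta_t$. We have the exact identities
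\begin{equation}\label{eq:cons}
\begin{gathered}
u_T=-(LJ)_X,\qquad b_T=(Ly_t)_X,\\
(\theta_x)_T=(L\theta_t)_X-\frac{2\pi}L\sum_j\delta_{(X^j,T^j)}.
\end{gathered}
\end{equation}
The functions $b$ and $K_Z$ are bounded in $L^\infty\cap L^2_TH^1_X$. By \eqref{eq:cons}, each Fourier coefficient of $b$ and of $\theta_x$ is bounded in $BV$ as a function of $T$. Hence $(m+b,K_Z)$ converges strongly in $L^2$ to some $\bar\bu=(\bar\rho,\bar k)$.

Outside a set of vanishing measure, $c\delta\le|Z|\le C\delta$. So $\bar\bu$ takes values in a compact set on which $B$ is smooth, and, boundedly and in measure,
$$u-U(\theta;\bar\bu)\to0,\qquad\mu\to\bar\mu(\bar\bu),\qquad P\to\bar P(\bar\bu).$$
Let $\mathbf J=(\bar J,-\Omega)$. The function $u-m-b$ is the $x$-derivative of a bounded function, so $u\rightharpoonup\bar\rho$. The mean of $\theta_x$ is $k_0-\frac{2\pi}L\#\{j:t_j<t\}$. Thus \eqref{eq:emp} and \eqref{eq:cons} give
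$$\bar\bu_T+\mathbf J_X=-(0,s),\qquad\int_\T\bar\bu\,dX=\bu_\delta-(0,\Sigma).$$

\textbf{Step 2: the flux.} Let $\Gamma$ be smooth and $2\pi$-periodic. The expressions
\begin{gather*}
\Gamma'(\theta)\,\theta_x=L^{-1}\partial_X\Gamma(\theta),\qquad\Gamma'(\theta)\,L\theta_t=L^{-1}\partial_T\Gamma(\theta),\\
\Gamma'(\theta)\,L(\theta_tu+\theta_xJ)=L^{-1}\partial_T(\Gamma(\theta)u)+\partial_X(\Gamma(\theta)J)
\end{gather*}
tend to zero in distributions. We may replace $\theta_x$ by $\bar k>0$ in them, by Step 1 and because $J$ is bounded. Consequently, for every smooth periodic $\gamma$, weakly in $L^1$,
\begin{gather*}
\gamma(\theta)\rightharpoonup\av\gamma,\qquad\gamma(\theta)L\theta_t\rightharpoonup\av\gamma\Omega,\\
\gamma(\theta)L(\theta_tu+\bar kJ)\rightharpoonup\av\gamma\,\Xi,
\end{gather*}
where $\Xi$ does not depend on $\gamma$. By Fourier expansion, $\gamma$ may also depend smoothly on $\bar\bu$. The first relation identifies the weak limit of $\Phi(u)$. The second shows that $\Xi=\Omega\bar\rho+\bar k\bar J$. For smooth $\Phi$, the last two give
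$$\Phi(u)LJ\rightharpoonup\frac1{\bar k}\av{\Phi(U)(\Xi-\Omega U)}=\av{\Phi(U)\,\mathbf v\cdot\mathbf J}.$$
We use this in $\mu_X=-LJ/M(u)$ and $P_X=-uLJ/M(u)$. By \eqref{eq:gibbs}, the result is $(D\mathcal E(\bar\bu))_X=-\mathsf G\mathbf J$. So $\bar\bu$ solves \eqref{eq:mod}.

\textbf{Step 3: uniqueness.} Write the system as
$$\bar\bu_T+\bar\bu_{XX}=\big((B(\bar\bu)+\mathrm{Id})\bar\bu_X\big)_X-(0,s),$$
and represent the nonzero modes of the bounded function $\bar\bu$ by the heat kernel, integrating from the future. By \eqref{eq:morrey}, times at a distance of about $d$ contribute at most $C_\delta\eta^{1/2}d^{1/8}e^{-cd}$. Summing over dyadic $d$, and using the known mean, we get $|\bar\bu-\bu_\delta|\le C_\delta\eta^{1/2}$.

Since $\bar\bu$ and $\bu$ have the same mean, $\bar\bu-\bu=\mathbf y_X$ with $\mathbf y$ periodic and of mean zero. It satisfies
$$\mathbf y_T-B(\bu_\delta)\mathbf y_{XX}=\mathbf e-\av{\mathbf e},$$
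$$\mathbf e=\big(B(\bar\bu)-B(\bu_\delta)\big)\mathbf y_{XX}+\big(B(\bar\bu)-B(\bu)\big)\bu_X .$$
At almost every time, $\|\mathbf e\|_{L^2}\le C_\delta\eta^{1/2}\|\mathbf y_{XX}\|_{L^2}$. Take the $L^2$ norm on $\T\times\mathcal I$ with the $A_1$ weight $(1+|T|)^{-7/8}$. It is finite for $\mathbf y_{XX}$, by \eqref{eq:morrey}. Diagonalize $B(\bu_\delta)$ by Lemma~\ref{lem:B}. Each mode of $\mathbf y$ is bounded, so it is given by an operator $\mathsf R_\kappa$. In case (b) all these $\kappa$ are positive, so only later times enter and no initial condition is needed. As in \eqref{eq:R}, we obtain $\|\mathbf y_{XX}\|\le C_\delta\eta^{1/2}\|\mathbf y_{XX}\|$. For small $\eta$ this forces $\bar\bu=\bu$.

\textbf{Step 4: conclusion.} The limit does not depend on the subsequence or on the choice of $T'=T'(L)\ge L$. The energy is bounded, so the energy identity bounds $LJ$ in $L^2$. Hence $\nu^\eps=u$ is equicontinuous in $H^{-1}$, and converges to $\rho$ locally uniformly in time.

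In case (a), fix $L$ and let $T'\to\infty$. By Proposition~\ref{prop:ex}, a subsequence converges smoothly on compact sets to a solution defined for all times, with the same bounds. For $|T|\le L$ it is within $1/L$ of the solution with a suitable $T'(L)\ge L$, so it has the same limit as $L\to\infty$. In case (b), \eqref{eq:strong} is proved in Appendix~\ref{ap:layer}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\begin{proof}
Take $T_1=T_0+2$, and fix $\delta$ and $\eta$ as in Theorem~\ref{thm:mod} and Lemma~\ref{lem:B}. Extend $\rho$ to $\T\times\R$ with mass $m$, so that $\rho=m$ outside $(-1,T_0+1)$ and $\|\rho-m\|_{C^3}\le Cc$. Let $\phi$ be the primitive in $X$ of $\rho_T$ with mean zero. The first equation of \eqref{eq:mod} holds if
\begin{equation}\label{eq:ift}
B_{11}(\rho,k)\rho_X+B_{12}(\rho,k)k_X=\phi+j_0,\qquad\int_\T k\,dX=\varkappa,
\end{equation}
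where $j_0$ and $\varkappa$ depend only on time.

At each time we view \eqref{eq:ift} as an equation for $(k,j_0)\in C^2(\T)\times\R$, with parameters $(\rho,\phi,\varkappa)\in C^2\times C^1\times\R$ near $(m,0,k_\delta)$. Its linearization is $(k,j_0)\mapsto(B_{12}(\bu_\delta)k_X-j_0,\int k)$. By Lemma~\ref{lem:B} this is an isomorphism onto $C^1\times\R$. So $k$ is a smooth function of the parameters, and $k\equiv\varkappa$ when $(\rho,\phi)=(m,0)$.

Choose a smooth $\chi_1$ with $1_{[-1,T_0+1]}\le\chi_1\le1_{(-2,T_0+2)}$, and let $\varkappa'=-\frac\eta2\chi_1$. We take $\varkappa(-2)=k_\delta$ in case (a), and $\varkappa(0)=k_\delta$ in case (b). Then $k-\varkappa$ vanishes outside $(-1,T_0+1)$, and its norm in $C^1_TC^2_X$ is at most $C_\delta c$. We now \emph{define} $s$ by the second equation of \eqref{eq:mod}:
$$s=-k_T+(B_{21}\rho_X+B_{22}k_X)_X=\frac\eta2\chi_1+O(C_\delta c)\,1_{(-1,T_0+1)} .$$
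For $c$ small we have $0\le s\le\eta$ and $|\bu-\bu_\delta|+|\bu_X|\le C\eta\le\eta^{1/2}$. The condition on the mean holds by the choice of $\varkappa$. Theorem~\ref{thm:mod} applies and gives the result.
\end{proof}

\appendix
\section{The initial layer}\label{ap:layer}
Here $g>0$ and $I=[0,T'L^2]$. We modify the construction so that the solution extends backward in time to a state with almost no wrinkles.

\begin{lemma}\label{lem:het}
For small $(z,b)$ with $z\ne0$, there is a $C^{20}$ function $H(t,z,b)$ such that $bx+H(t,ze^{iKx},b)$ solves \eqref{eq:F} for all $t$, with $|u-m-b|\le C|z|$. We have $H\to0$ as $t\to-\infty$ and $H\to V$ as $t\to+\infty$. Both limits are exponential, hold with derivatives, and are locally uniform in $(z,b)$.
\end{lemma}
\begin{proof}
For $w=bx+v(t,kx)$, equation \eqref{eq:F} reads
$$v_t=kM(u)\big(W'(u)-k^2u_{\theta\theta}\big)_\theta,\qquad u=m+b+kv_\theta .$$
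It preserves the class of $2\pi$-periodic functions with $v(\pi-\theta)=-v(\theta)$. In this class the linearization at $(v,b,k)=(0,0,1)$ is self-adjoint, its kernel is spanned by $\cos\theta$, and its other eigenvalues are at most $-12$. The center manifold theorem with parameters \cite[Chapter 2]{HI} gives an invariant curve, of any finite smoothness, which contains all small equilibria.

Parametrize it by the coefficient $\alpha$ of $\cos\theta$. The equilibria are $\alpha=0$ and the waves $k=K(\alpha^2,b)$. The growth rate at $\alpha=0$ is $M(m+b)k^2(K(0,b)^2-k^2)$. So the reduced equation is
$$\dot\alpha=\mathfrak c(\alpha,b,k)\,\alpha\,\big(K(\alpha^2,b)-k\big),$$
with $\mathfrak c$ close to $2$. Let $k=K(\alpha_0^2,b)$ with $\alpha_0>0$. Since $g>0$, the solution with $\alpha(0)=\alpha_0/2$ joins the hyperbolic equilibria $0$ and $\alpha_0$. We set $H(t,\alpha_0e^{i\theta},b)=v(t,\theta)$.
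\end{proof}

Let $\iota=\varpi_0(0)^{-1/2}=\tau^{-3/16}$, which tends to zero as $L\to\infty$. Let
$$\mathcal C=\{(z,b):\tfrac12e^{-\Lambda}\delta\le|z|\le3\delta,\ |b|\le\delta\}.$$
Let $\mathcal K$ be the set of triples $(y,h,z)$ of functions of $x$, with frequencies in $[-2,2]$, such that $(z,y_x)$ takes values in $\mathcal C$ and
$$\|\zeta\|_{H^3}+\|y_{xx}\|_{L^2}+\|h\|_{L^2}\le\iota .$$
It is a closed subset of a finite dimensional space. For any $f\in\mathcal B$ the triple $(y,h,z)(0)$ has frequencies in $[-2,2]$. Indeed $f=0$ for $t<0$, and the modes $|\xi|>1$ of $h$ are solved forward in time.

\medskip
\noindent\textbf{Claim:} \textit{In the situation of Proposition~\ref{prop:error}, $(z,b)\in\mathcal C$ for $0\le t\le2\tau^{1/2}$, and $(y,h,z)(0)\in\mathcal K$.}

\medskip
\noindent\textbf{Proof of the Claim:} For these times $r_0=0$ and $z_1=0$, so $e^{-\Lambda}\delta\le|Z|\le e\delta$. By \eqref{eq:Da} and \eqref{eq:p}, $a$ is bounded in $C^{1/4}$ as a function of $\omega$. Hence
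$$|\Pi Z-Z|\le C\delta\big((\delta^2/\lambda)^{1/4}+\delta^{9/5}/\lambda\big)=o(1)\,\delta,$$
which proves the first assertion. Next, $\zeta_t=(\partial_x-iK_z)z_t-i(\partial_tK_z)z$, and $z_t$ and $b_t$ have bounded frequencies. So $\|\zeta_t\|_{*,3}\le C\delta$. Using the weight $\varpi_0$, we see that $\zeta$ in $H^1(0,1;H^3)$, and $y_{xx}$ and $h$ in $H^1(0,1;L^2)$, have norms at most $C\delta^{9/10}\iota$. Taking traces at $t=0$ proves the Claim.

\medskip
\noindent\textbf{The modified ansatz.} Fix $t_*$ so that $H(t+t_*,\cdot)-V$ is smaller than $\delta$ in $C^5(\mathcal C)$ for $t\ge0$. Let $\chi_2(z,b)$ be a smooth cutoff, equal to $1$ near $\mathcal C$ and supported in the domain of $H$. Put
$$V^\sharp=V+\chi_0(t/\tau^{1/2})\,\chi_2\,\big(H(t+t_*,\cdot)-V\big).$$
Fix $\Theta\ge3$. The lower bound for $L$ will depend on $\Theta$, but $\delta$ and $\eta$ will not. To a triple in $\mathcal K$ we associate
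$$w^a(t)=y+h+H(t+t_*,z,y_x),\qquad-\Theta\le t\le0 .$$
As in Lemma~\ref{lem:ansatz}, $F(w^a)$ is a function of the jets which vanishes when those of $\zeta$, $y_{xx}$ and $h_x$ do. So $\|F(w^a(t))\|_{L^2}\le C_0\iota$, with $C_0$ independent of $L$. Lemma~\ref{lem:back} below, with $\gamma=\delta^2$, gives an exact solution $w^-$ on $[1-\Theta,0]$. The mismatch $d_0=w^-(0)-w^a(0)$ is a continuous function on $\mathcal K$, with values in the ball of radius $\delta^2\iota$ in $H^2$. By Dugundji's theorem we extend it continuously to all triples, with values in the same ball. We replace $w$ in \eqref{eq:ansatz} by
$$w=y+V^\sharp(t,z,b)+h+d,\qquad d=\chi_0(2t)\,e^{-t\partial_x^4}d_0\big[(y,h,z)(0)\big].$$

Proposition~\ref{prop:error} remains true. Only its last estimate involves $w$, and there are three new contributions to it.
\begin{itemize}
\item For $t\le\tau^{1/2}$ the Claim gives $V^\sharp=H(t+t_*,\cdot)$. The proof of Lemma~\ref{lem:ansatz} applies to this function, because it yields exact solutions when $\mathcal J=0$ and $z_t=b_t=0$, and it is $\delta$-close to $V$.
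\item For $t\ge\tau^{1/2}$, the difference $V^\sharp-V$ is exponentially small in $\tau^{1/2}$. Its contribution tends to zero as $L\to\infty$.
\item The function $d$ has norm at most $C\delta^2\iota$ in $L^2_tH^4_x\cap H^1_tL^2_x$. It changes $F(w)$ by at most $C\delta^2\iota$ in $L^2$. All weights are at most $\iota^{-2}$, so the change is at most $C\delta^2$ in $\|\cdot\|_*$.
\end{itemize}
The proof of Proposition~\ref{prop:ex} now gives a solution $w$ on $I$. By the Claim, $w(0)=w^-(0)$. Together, $w^-$ and $w$ form a solution which is smooth for $t>1-\Theta$.

\medskip
\noindent\textbf{Proof of \eqref{eq:strong}.} By Lemma~\ref{lem:back}, interior regularity and interpolation, $(w^--w^a)_x\to0$ in $W^{1,\infty}$ at $t=2-\Theta$. The Claim and Bernstein's inequality give $\|h_x(0)\|_{W^{1,\infty}}+\|b_x(0)\|_\infty\le C\iota$. By Lemma~\ref{lem:het}, therefore,
$$\lim_{\Theta\to\infty}\limsup_{L\to\infty}\Big(\|u(2-\Theta)-m-b(0)\|_\infty+\|u_x(2-\Theta)\|_\infty\Big)=0 .$$
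By \eqref{eq:cons}, each Fourier coefficient of $b$ in $X$ is equicontinuous in $T$. So at $T=0$ it converges to that of $\rho(0)-m$. For the modes $|\xi|\ge n/L$, we repeat \eqref{eq:bsup} with the weight $\varpi_0$ and the factor $e^{-cn^2|t|/L^2}$. This bounds their contribution to $\|b(0)\|_\infty$ by $C(\iota+n^{-1/4})$. Hence $m+b(0)\to\rho(0)$ uniformly.

Finally, let $\Theta\to\infty$ slowly with $L$, and take $t=2-\Theta$ as the initial time. The shift in $T$ tends to zero, so the limit is unchanged, and \eqref{eq:strong} holds. \qed

\section{Approximate backward solvability}\label{ap:back}
The next lemma uses the logarithmic convexity argument for backward uniqueness (see \cite{BT}). We need its constants to be independent of the size of the torus.

\begin{lemma}\label{lem:back}
Given $\Theta\ge3$ and $C_0,\gamma>0$, there are $\iota_0,C_1>0$, independent of $L\ge1$, such that the following holds for $\iota\le\iota_0$. Let $w^a$ be defined on $\T_L\times[-\Theta,0]$, with $\|w^a_x\|_{C^8}\le C_0$ and $\sup_t\|F(w^a)\|_{L^2}\le C_0\iota$. Then \eqref{eq:F} has a solution $w^-$ on $[1-\Theta,0]$, depending continuously on $w^a$, with
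$$\sup_t\|w^--w^a\|_{H^2}\le C_1\iota,\qquad\|w^-(0)-w^a(0)\|_{H^2}\le\gamma\iota .$$
\end{lemma}
\begin{proof}
Here $C$ may depend on $\Theta$ and $C_0$. The linearization of $F$ at $w^a$ has the form
$$\mathcal Fv=v_t+M^av_{xxxx}+c_2v_{xx}+c_1v_x,\qquad M^a=M(m+w_x^a).$$
Let $\mathsf S$ be its propagator from $-\Theta$ to $-\gamma_1$, where $\gamma_1\in(0,1)$. We claim that for each $\gamma_2>0$ there is $C_2$ such that
\begin{equation}\label{eq:obs}
\|\phi\|_{L^2}^2\le\gamma_2^2\|\phi\|_{H^2}^2+C_2^2\|\mathsf S^*\phi\|_{L^2}^2 .
\end{equation}
Multiply a solution of the adjoint equation by $M^a$ and reverse time. With $\varrho=1/M^a$ and $\mathsf A=\partial_x^4+1$, the resulting function satisfies
$$\varrho\phi_t+\mathsf A\phi=E,\qquad\|E\|_{L^2}^2\le C(\mathsf A\phi,\phi).$$
Put $\mathsf n=(\varrho\phi,\phi)$, $\mathsf q=(\mathsf A\phi,\phi)/\mathsf n$ and $Y=\mathsf A\phi-\mathsf q\varrho\phi$. Since $(Y,\phi)=0$,
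$$\dot{\mathsf q}\le\frac2{\mathsf n}\big(Y,\varrho^{-1}(E-Y)\big)+C\mathsf q\le C\mathsf q,\qquad\dot{\mathsf n}\ge-C\mathsf q\,\mathsf n .$$
So if $\gamma_2\|\phi\|_{H^2}\le\|\phi\|_{L^2}$, then $\|\mathsf S^*\phi\|_{L^2}\ge c(\gamma_2)\|\phi\|_{L^2}$. This proves \eqref{eq:obs}.

Let $v^0$ solve $\mathcal Fv^0=-F(w^a)$ with $v^0(-\Theta)=0$. Then $\|v^0(t)\|_{L^2}\le C\iota$. Let $v_0\in L^2$ be the unique minimizer of
$$C_2^{-2}\|v_0\|_{L^2}^2+\gamma_2^{-2}\|\mathsf Sv_0+v^0(-\gamma_1)\|_{H^{-2}}^2 .$$
By duality, \eqref{eq:obs} says that the minimum is at most $\|v^0(-\gamma_1)\|_{L^2}^2$. Let $v$ solve $\mathcal Fv=-F(w^a)$ with $v(-\Theta)=v_0$. Parabolic smoothing on $[-\gamma_1,0]$ gives
$$\|v(0)\|_{H^2}\le C\big(\gamma_2/\gamma_1+\gamma_1^{1/2}\big)\iota .$$
We choose $\gamma_1$ and then $\gamma_2$ to make this at most $\gamma\iota/2$.

On $[1-\Theta,0]$ the function $v$ is $O(\iota)$ in $L^2_tH^4_x\cap H^1_tL^2_x$, and this norm controls $\|v_x\|_\infty$. Hence $F(w^a+v)$ is $O(\iota^2)$ in $L^2$. The contraction principle in the same space gives an exact solution within $O(\iota^2)$ of $w^a+v$, with the same value at $t=1-\Theta$. Every step depends continuously on $w^a$.
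\end{proof}

\end{document}
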